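\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}

\title{$C^1$-generic Hamiltonian flows have linear Hofer growth\\
on every closed symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on every closed symplectic manifold, the elements of the universal cover of the Hamiltonian group whose iterates grow linearly in Hofer's metric form a $C^1$-open and dense set. Kislev proved this under three topological hypotheses, and we remove all of them. We obtain the same conclusion in the Hamiltonian group itself under one condition on Hamiltonian loops, which is weaker than descent of the asymptotic spectral invariant. We also prove $C^\infty$-density in a $C^1$-neighbourhood of the identity.
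\end{abstract}

\section{Introduction}

Let $(M^{2n},\omega)$, $n\ge1$, be a closed connected symplectic manifold. Let $\Ham$ be its group of Hamiltonian diffeomorphisms and $\tHam$ the universal cover. We write $\av H$ for the mean of a function $H$ with respect to $\omega^n$, and call a Hamiltonian $H_t$ \emph{normalized} if $\av{H_t}=0$ for all $t$. On either group, Hofer's bi-invariant (pseudo)metric is
\[
d(\id,\phi)=\inf\int_0^1\max|H_t|\,dt ,
\]
where the infimum is over normalized Hamiltonians generating $\phi$. An element $\phi$ is \emph{undistorted} if
\[
\mu(\phi):=\lim_{k\to\infty}\frac{d(\id,\phi^k)}k>0 .
\]
The $C^1$ and $C^\infty$ topologies on $\tHam$ are lifted from $\Ham$.

\subsection*{Previous results}

Ostrover \cite{Os} showed that $\tHam$ always contains undistorted elements. Polterovich and Rosen \cite[Chapter 6]{PR} showed that a generic \emph{autonomous} Hamiltonian generates one. For time-dependent Hamiltonians, the best result we know of is the following.

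\medskip\noindent
\textbf{Theorem} (Kislev \cite{Ki}). \emph{Assume that}
\begin{enumerate}
\item[(i)] $H^1(M;\mathbb Q)=0$;
\item[(ii)] $c_n(M)\ne0$;
\item[(iii)] \emph{the total Chern class has no even factorization.}
\end{enumerate}
\emph{Then the undistorted elements contain a $C^1$-open and dense subset of $\tHam$. If moreover an asymptotic spectral invariant descends to $\Ham$, the same holds in $\Ham$.}
\medskip

An even factorization is a factorization $\alpha\beta$ into integral classes with $\alpha\in H^{4*}(M)$, $0<\deg\alpha<n$ and $\deg\alpha+\deg\beta\le n$, where $\deg$ is the top complex degree. The hypotheses exclude, for example, all surfaces of positive genus, all tori, $K3\times S^2$ and $K3\times K3$.

More recent work bounds the iterates away from the identity. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} do this $C^\infty$-generically. Alizadeh and Shelukhin \cite{AS} do it for all nontrivial Hamiltonian diffeomorphisms of surfaces of positive genus. These theorems do not give linear growth.

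\subsection*{New results}

\begin{maintheorem}\label{A}
For every closed connected symplectic manifold, the undistorted elements form a $C^1$-open and $C^1$-dense subset of $\tHam$.
\end{maintheorem}

To each nonzero idempotent $e$ of quantum homology one associates an asymptotic spectral invariant $\sigma_e:\tHam\to\R$; see Section~\ref{spec}. We write $\sigma$ for the invariant of the unit.

\begin{maintheorem}\label{B}
Suppose that there is a constant $C$ such that
\begin{equation}\tag{$*$}\label{star}
|\sigma(\ell)|\le C\bigl(\sigma(\ell)+\sigma(\ell^{-1})\bigr)
\quad\text{for all }\ell\in\pi_1(\Ham)\subset\tHam .
\end{equation}
Then the undistorted elements form a $C^1$-open and $C^1$-dense subset of $\Ham$.
\end{maintheorem}

If some $\sigma_e$ descends to $\Ham$, then $\sigma\ge\sigma_e=0$ on $\pi_1(\Ham)$, so \eqref{star} holds with $C=1$. By \cite{EP,McD}, this covers $\CP^n$, all manifolds with $\omega|_{\pi_2(M)}=0$, all negatively monotone manifolds, and all manifolds with undeformed quantum product and $b_2>1$. In particular it covers all closed surfaces and all symplectic tori.

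Condition \eqref{star} can also hold when $\sigma$ does not descend. For a small one-point blow-up of $\CP^2$ one has $\pi_1(\Ham)\cong\Z$ \cite{AM}, and $\sigma(\ell)+\sigma(\ell^{-1})>0$ for the generator \cite[\S1]{McD}. So \eqref{star} holds by homogeneity.

The \emph{multipliers} of a point $p$ of period $l$ of a diffeomorphism $f$ are the eigenvalues of $Df^l(p)$. The point is \emph{hyperbolic} if no multiplier has modulus one. Periodic points of $\phi\in\tHam$ are those of its image in $\Ham$.

\begin{maintheorem}\label{C}
Let $M$ be any closed connected symplectic manifold.
\begin{enumerate}
\item[(a)] If $\phi\in\tHam$ has a periodic point all of whose multipliers have modulus one, then $\phi$ is a $C^\infty$-limit of undistorted elements.
\item[(b)] In some $C^1$-neighbourhood of the identity, the undistorted elements are $C^\infty$-open and $C^\infty$-dense.
\end{enumerate}
Under \eqref{star}, both statements also hold in $\Ham$.
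\end{maintheorem}

Theorems \ref{A} and \ref{B} follow from a statement about spectral invariants.

\begin{maintheorem}\label{D}
Let $e_i$ be finitely many nonzero idempotents and $a_i$ real numbers, and suppose that
\begin{equation}\label{tau}
\tau=\sum_i a_i\sigma_{e_i},\qquad \sum_i a_i=1 .
\end{equation}
Then $\tau$ is not constant on any nonempty $C^1$-open subset of $\tHam$.
\end{maintheorem}

We do not prove $C^\infty$-density in all of $\tHam$. Nor do we remove \eqref{star} from Theorem~\ref{B}. Doing so would show that $\Ham$ always has infinite Hofer diameter, which to our knowledge is open.

\subsection*{The method}

Kislev perturbs near a totally elliptic periodic point to create an open set of periodic points. He then composes with a commuting map of nonzero Calabi invariant. His Chern class hypotheses rule out partial hyperbolicity, which would make this construction impossible.

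We do not rule out partial hyperbolicity, and we use no invariant open set. In Section~\ref{stair} we show that, for every $\phi$, the value of $\tau$ can be changed by a Hamiltonian supported in a given small ellipsoid, with a universal bound on its second derivatives. This perturbation is not $C^1$-small. In Section~\ref{spread} we conjugate it into $N$ pieces of size $O(1/N)$ placed along an orbit segment. For this, a single pair of multipliers on the unit circle is enough. In Section~\ref{nonhyp} we produce such a pair.

Several ingredients are adapted from the literature. Lemmas~\ref{miss} and \ref{disp}(a) are the displacement argument of Ostrover and Usher \cite{Os,U2}. Lemma~\ref{disp}(b) is a variant of Seyfaddini's spectral killers \cite{Se}. Lemma~\ref{franks} is the Hamiltonian form of Franks' lemma \cite{Fr}. Proposition~\ref{nh} is a version of a theorem of Newhouse \cite{Ne}; we prove it with Hamiltonian perturbations only, using a spectral closing argument in the style of Asaoka and Irie \cite{AI}.

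\section{Preliminaries}\label{spec}

Throughout, $f\in\Ham$ denotes the image of $\phi\in\tHam$. For $H\in C^\infty(M)$, not necessarily normalized, $\eta_H\in\tHam$ is the class of its flow for $0\le t\le1$, and $h_H$ is its time-one map. We have
\[
\phi^{-1}\eta_H\phi=\eta_{H\circ f},\qquad
\eta_H\eta_K=\eta_{H+K}\ \text{ if }\{H,K\}=0 .
\]
Also $\eta_H\to\id$ in the $C^1$ topology as $\|H\|_{C^2}\to0$.

\subsection{Openness}\label{open}

Fix a Weinstein neighbourhood of the diagonal in $(M\times M,-\omega\oplus\omega)$ whose cotangent fibres are tangent to the antidiagonal along the diagonal. The graph of a $C^1$-small symplectomorphism $f$ is then the graph of a small closed $1$-form. If $f$ is Hamiltonian, this form is exact, say $dS$, because the flux group is discrete \cite{On}; see \cite[Chapter 10]{MS}.

The forms $t\,dS$, $0\le t\le 1$, define a $C^1$-small Hamiltonian path from $\id$ to $f$. Its Hamiltonian has oscillation $\max S-\min S$ at each time. Hence $d$ is $C^1$-continuous on both groups. Bi-invariance gives $|\mu(\phi)-\mu(\psi)|\le d(\phi,\psi)$. So the undistorted elements form a $C^1$-open set in both groups, and only density needs proof.

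\subsection{Spectral invariants}

Let $\mathcal A=QH_{2n}(M)$, with coefficients as in \cite[\S2]{McD}. It is a finite-dimensional commutative algebra over the Novikov field $\Lambda$, with unit $1=[M]$. The usual valuation $\nu$ gives a complete non-Archimedean absolute value $\exp\nu$ on $\Lambda$, and a norm $\exp\nu$ on $\mathcal A$.

For $0\ne a\in\mathcal A$ there are spectral invariants $c(a,\cdot):\tHam\to\R$ with the following properties \cite{Sc,Oh,U1,FOOO}; see also \cite{McD,PR}. We use the sign conventions of \cite{PR}, and write $c(\phi)=c(1,\phi)$.
\begin{enumerate}
\item[(S1)] $c(a,\psi\phi\psi^{-1})=c(a,\phi)$.
\item[(S2)] $c(ab,\phi\psi)\le c(a,\phi)+c(b,\psi)$ if $ab\neq0$.
\item[(S3)] $c(\phi)\le\int_0^1\max H_t\,dt$ if $H_t$ is normalized and generates $\phi$.
\item[(S4)] If all fixed points of $f$ are nondegenerate, then $c(a,\phi)\in\operatorname{Spec}(\phi)$. This is the countable set of actions $\int H_t(x(t))\,dt-\int u^*\omega$ of capped $1$-periodic orbits $(x,u)$ of a normalized Hamiltonian generating $\phi$.
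\item[(S5)] There is a homomorphism $\mathcal S:\pi_1(\Ham)\to\mathcal A^\times$, the Seidel representation, with $c(a,\ell)=\nu(\mathcal S(\ell)a)$.
\end{enumerate}
By (S2) and (S3), each $c(a,\cdot)$ is $1$-Lipschitz for $d$.

For a nonzero idempotent $e$, put $\sigma_e(\phi)=\lim_k c(e,\phi^k)/k$. The limit exists by (S2). The function $\sigma_e$ is conjugation invariant, and
\[
\sigma_e(\phi^k)=k\sigma_e(\phi)\quad(k\ge1),\qquad
|\sigma_e|\le\mu,\qquad \sigma_e\le\sigma .
\]
The element $(\phi\gamma)^k$ is the product of $\phi^k$ and $k$ conjugates of $\gamma$. So (S1) and (S2) give
\begin{equation}\label{key}
\sigma_e(\phi\gamma)\le\sigma_e(\phi)+c(\gamma).
\end{equation}

From now on $\tau$ is a function of the form \eqref{tau}. When $\phi$ is fixed, we write
\[
\Delta_e(H)=\sigma_e(\phi\eta_H)-\sigma_e(\phi)+\av H ,
\]
so that
\begin{equation}\label{diff}
\tau(\phi\eta_H)-\tau(\phi)=\sum_i a_i\Delta_{e_i}(H)-\av H .
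\end{equation}
If $H\le H'$, then $\eta_{H'}^{-1}\eta_H$ is generated by the nonpositive Hamiltonian $(H-H')\circ h_{tH'}$. By (S3), $c(\eta_{H'}^{-1}\eta_H)\le\av{H'-H}$. Then \eqref{key} gives
\begin{equation}\label{mono}
H\le H'\quad\Longrightarrow\quad\Delta_e(H)\le\Delta_e(H').
\end{equation}

\begin{lemma}\label{miss}
Let $k\ge1$. Suppose that all fixed points of $f^k$ are nondegenerate, and that for every $s\in[0,1]$ the map $(fh_{sH})^k$ has no fixed point in $\supp H$. Then
\[
c\bigl(a,(\phi\eta_H)^k\bigr)=c(a,\phi^k)-k\av H .
\]
\end{lemma}

\begin{proof}
The whole $fh_{sH}$-orbit of a fixed point of $(fh_{sH})^k$ avoids $\supp H$. So these fixed points, and the germs of the maps at them, do not depend on $s$. In particular they are nondegenerate.

Generate $(\phi\eta_{sH})^k$ by running alternately, $k$ times each, the Hamiltonian $s(H-\av H)$ and a normalized Hamiltonian for $\phi$. During each interval of the first kind, a periodic orbit is stationary outside $\supp H$ and gains action $-s\av H$. Hence
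\[
\operatorname{Spec}\bigl((\phi\eta_{sH})^k\bigr)=\operatorname{Spec}(\phi^k)-ks\av H .
\]
By (S4), the continuous function $s\mapsto c(a,(\phi\eta_{sH})^k)+ks\av H$ takes values in a countable set. It is therefore constant.
\end{proof}

\begin{lemma}\label{disp}
Let $B\in C^\infty(M)$.
\begin{enumerate}
\item[(a)] If $\theta\in\tHam$ displaces $\supp B$, then $c(\theta\eta_B)=c(\theta)-\av B$. Consequently $c(\eta_B)\le c(\theta)+c(\theta^{-1})-\av B$.
\item[(b)] Let $K,\chi\in C^\infty(M)$. Suppose that $h_K$ displaces $\supp B$, that $\chi$ is constant near $\supp B\cup\supp K$, and that $2|K|\le\chi$ on $M$. Then
\[
c(\eta_{B-\chi})\le\av{\chi-B}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Displacing a compact set is an open condition and $c$ is continuous, so we may assume that $\theta$ is nondegenerate. Each $h_{sB}$ preserves $\supp B$, so $\theta\eta_{sB}$ has no fixed point there. Apply Lemma~\ref{miss} with $k=1$, and then (S2).

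(b) The function $\chi$ Poisson commutes with $K$ and with $B$. Put $\theta_\pm=\eta_{\pm K-\chi/2}$. Then $\eta_{B-\chi}=\theta_-\theta_+\eta_B$. The time-one map of $\theta_+$ agrees with $h_K$ on $\supp B$, so it displaces that set. Since $\pm K-\chi/2\le0$, (S3) gives $c(\theta_\pm)\le\av{\chi/2\mp K}$. By (S2) and (a),
\[
c(\eta_{B-\chi})\le c(\theta_-)+c(\theta_+)-\av B\le\av{\chi-B}.\qedhere
\]
\end{proof}

\section{Changing $\tau$ inside a thin ellipsoid}\label{stair}

Fix a smooth function $\beta:\R^{2n}\to[0,1]$ that is supported in the open unit ball and equals $1$ on the closed ball of radius $1/2$. Put $T=20^{2n+3}$.

Take a Darboux chart with coordinates $y=(z,w)$ in the symplectic direct sum $\R^2\oplus\R^{2n-2}$; there is no $w$ if $n=1$. Take a point $x$ of the chart and a number $L\ge1$, and set
\[
S_L(z,w)=(z,w/L),\qquad E(\rho)=\{y:|S_L(y-x)|\le\rho\}.
\]
Let $r>0$ be such that $E(r)$ lies in the chart. For $j\ge0$ define
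\[
r_j=20^{-j}r,\qquad
\beta_j(y)=r_j^2\,\beta\bigl(S_L(y-x)/r_j\bigr).
\]
A \emph{staircase} in $E(r)$ is a finite sum $G=\sum_{j\ge1}t_j\beta_j$ with $0\le t_j\le T$.

The differential $d\beta_j$ is supported in $E(r_j)\setminus\operatorname{int}E(r_j/2)$, and these shells are pairwise disjoint. Hence the $\beta_j$ Poisson commute. For the same reason, every staircase satisfies
\begin{equation}\label{bounds}
|G|\le C_0r^2,\qquad |dG|\le C_0r,\qquad
|D^2G(v,v')|\le C_0\,|S_Lv|\,|S_Lv'|
\end{equation}
in the chart. The constant $C_0$ depends only on $n$ and $\beta$, and not on $L$, $r$ or the number of terms.

\begin{proposition}\label{change}
For every $\phi\in\tHam$ and every choice of chart, $x$, $L$ and $r$, there is a staircase $G$ in $E(r)$ with $\tau(\phi\eta_G)\ne\tau(\phi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparing consecutive scales.} Let $\xi$ be the first coordinate of $z$, and put
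\[
K_m(y)=3r_{m+1}\,\xi(y-x)\,\beta\bigl(2S_L(y-x)/r_m\bigr).
\]
This function is supported in the interior of $E(r_m/2)$, where $\beta_m\equiv r_m^2$. Since $|K_m|\le\frac3{40}r_m^2$, we have $2|K_m|\le\beta_m$ everywhere.

On $E(r_m/4)=E(5r_{m+1})$, the flow of $K_m$ is a translation in the $z$-plane with speed $3r_{m+1}$. So $h_{K_m}$ displaces $E(r_{m+1})$, which contains $\supp\beta_{m+1}$. Lemma~\ref{disp}(b) gives
\[
c(\eta_{T\beta_{m+1}-\beta_m})\le\av{\beta_m-T\beta_{m+1}}.
\]
If $P$ is a linear combination of the $\beta_j$, then $\eta_{P+T\beta_{m+1}}=\eta_{P+\beta_m}\,\eta_{T\beta_{m+1}-\beta_m}$. By \eqref{key}, for every $e$,
\begin{equation}\label{scales}
\Delta_e(P+T\beta_{m+1})\le\Delta_e(P+\beta_m).
\end{equation}

\emph{Step 2: choosing the heights.} Put $\Phi=\sum_i|a_i|\Delta_{e_i}$. We construct integers $t_j\in\{0,\dots,T-1\}$ such that $P_m=\sum_{j=1}^mt_j\beta_j$ satisfies
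\begin{equation}\label{decay}
\Phi(P_m+\beta_m)-\Phi(P_m)\le T^{-m}\Phi(\beta_0).
\end{equation}
For $m=0$ this holds with $P_0=0$. Assume it for $m$. By \eqref{scales},
\begin{align*}
\sum_{t=0}^{T-1}\Bigl(\Phi\bigl(P_m+(t+1)\beta_{m+1}\bigr)-\Phi(P_m+t\beta_{m+1})\Bigr)
&=\Phi(P_m+T\beta_{m+1})-\Phi(P_m)\\
&\le T^{-m}\Phi(\beta_0).
\end{align*}
One of the $T$ summands is at most $T^{-m-1}\Phi(\beta_0)$. Let $t_{m+1}$ be the corresponding value of $t$.

\emph{Step 3: comparing with the mean.} We have $\av{\beta_m}=20^{-(2n+2)m}\av{\beta_0}$ and $\av{\beta_0}>0$. By \eqref{mono}, each difference $\Delta_{e_i}(P_m+\beta_m)-\Delta_{e_i}(P_m)$ is nonnegative. So \eqref{diff} and \eqref{decay} give
\[
\tau(\phi\eta_{P_m+\beta_m})-\tau(\phi\eta_{P_m})
\le 20^{-(2n+3)m}\Phi(\beta_0)-20^{-(2n+2)m}\av{\beta_0}.
\]
The right side is negative for large $m$. Both $P_m$ and $P_m+\beta_m$ are staircases, and at least one of them is the required $G$.
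\end{proof}

\section{Spreading the perturbation along an orbit}\label{spread}

\begin{proposition}\label{small}
Suppose that $\phi$ has a periodic point $p$ of minimal period $l$ such that, in some symplectic basis, $Df^l(p)=R\oplus A'$, where $R$ is an irrational rotation of $\R^2$. Then there are arbitrarily $C^2$-small functions $F$ with $\tau(\phi\eta_F)\ne\tau(\phi)$.
\end{proposition}

No assumption is made on $A'$.

\begin{proof}
Put $g=f^l$. Fix a Darboux chart centred at $p$ in which $Dg(p)=A:=R\oplus A'$, and fix a compact neighbourhood $U$ of $p$ in this chart. Let $N\ge1$. We choose $L$, $W$, $x$ and $r$, in this order.

Choose $L\ge1$ with $\|(A')^{-j}\|\le L$ for $0\le j<N$. Since $R$ is an isometry, $\|S_LA^{-j}\|\le1$ for these $j$. Choose an open neighbourhood $W$ of $p$ so small that, for $0\le j<N$,
\begin{equation}\label{neutral}
g^j(W)\subset U
\qquad\text{and}\qquad
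\|S_L\,Dg^{-j}\|\le2\ \text{ on }g^j(W).
\end{equation}

Take $x=(z,0)\in W$ with $z\ne0$ small. If $l\nmid i$, then $f^i(x)$ is near $f^i(p)\ne p$. Also $g^j(x)-x=((R^j-I)z,0)+o(|z|)$, and $R^j-I$ is invertible for $j\ge1$. So we may assume that the points $f^i(x)$, $0\le i\le Nl$, are distinct. For all small $r$, the ellipsoid $E(r)$ centred at $x$ lies in $W$, and the sets $f^i(E(r))$, $0\le i\le Nl$, are pairwise disjoint.

Let $G$ be a staircase in $E(r)$ given by Proposition~\ref{change}. Define
\[
G_i=G\circ f^{-i},\qquad
F=\frac1N\sum_{j=0}^{N-1}G_{jl},\qquad
Q=-\frac1N\sum_{j=0}^{N-1}\sum_{i=1}^{jl}G_i .
\]
Since $G_i\circ f=G_{i-1}$, we have $Q\circ f-Q=F-G$. The functions $G_0,\dots,G_{Nl}$ have disjoint supports, so all their linear combinations Poisson commute. Therefore, in $\tHam$,
\[
\eta_Q\,(\phi\eta_G)\,\eta_Q^{-1}
=\phi\,\eta_{Q\circ f}\,\eta_G\,\eta_{-Q}
=\phi\eta_F .
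\]
By conjugation invariance, $\tau(\phi\eta_F)=\tau(\phi\eta_G)\ne\tau(\phi)$.

It remains to estimate $F$, which is supported in $U$. In the chart,
\[
D^2G_{jl}(v,v')=D^2G\bigl(Dg^{-j}v,Dg^{-j}v'\bigr)+dG\bigl(D^2g^{-j}(v,v')\bigr).
\]
By \eqref{bounds} and \eqref{neutral},
\[
\|D^2G_{jl}\|\le4C_0+O(r),\qquad |G_{jl}|+|dG_{jl}|=O(r).
\]
The implied constants depend on $N$, but not on the staircase. The supports of the $G_{jl}$ are disjoint. So for small $r$, the $C^2$ norm of $F$ in the chart is at most $5C_0/N$. The chart, $U$ and $C_0$ do not depend on $N$, and $N$ is arbitrary.
\end{proof}

Next we show that any non-hyperbolic periodic point can be perturbed to one of this form. Fix an $\omega$-compatible almost complex structure $J$ and the metric $\omega(\cdot,J\cdot)$.

\begin{lemma}\label{franks}
There are $C_1,\delta_0>0$ with the following property. Let $x_i$ be finitely many distinct points, and let $Q_i\in\mathrm{Sp}(T_{x_i}M)$ satisfy $\|Q_i-I\|\le\delta\le\delta_0$. Then there is $F\in C^\infty(M)$ with
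\[
\|F\|_{C^2}\le C_1\delta,\qquad h_F(x_i)=x_i,\qquad Dh_F(x_i)=Q_i .
\]
If the points are held fixed, $F$ can be chosen to tend to $0$ in $C^\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Fix finitely many Darboux charts and compact subsets of them that cover $M$. Work in a chart whose compact subset contains $x_i$. There $Q_i$ is the time-one map of a quadratic form $q_i$ of norm $O(\delta)$. The function
\[
q_i(y-x_i)\,\beta\bigl((y-x_i)/\rho\bigr)
\]
has $C^2$ norm $O(\delta)$, uniformly for small $\rho$. Choose $\rho$, depending only on the points, so that these functions have disjoint supports. Let $F$ be their sum.
\end{proof}

\begin{lemma}\label{rot}
Let $p$ be a periodic point of $\phi$ of minimal period $l$. Suppose that it has $2m>0$ multipliers of modulus one, counted with multiplicity. After an arbitrarily $C^\infty$-small perturbation of $\phi$ preserving the orbit of $p$, we have
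\[
Df^l(p)=R_1\oplus\dots\oplus R_m\oplus A'
\]
in some symplectic basis. Here $R_i$ is the rotation by $2\pi\alpha_i$, and $1,\alpha_1,\dots,\alpha_m$ are rationally independent.
\end{lemma}

\begin{proof}
By Lemma~\ref{franks} it suffices to perturb the symplectic linear map $A=Df^l(p)$. Let $V$ be the real invariant subspace corresponding to its eigenvalues of modulus one. It is symplectic, and its symplectic complement is invariant. We perturb $A$ only on $V$.

Write the Jordan decomposition as $A|_V=A_s\exp X$. Here $A_s$ is semisimple with bounded powers. The nilpotent element $X$ lies in the centralizer $\mathfrak z$ of $A_s$ in $\mathfrak{sp}(V)$. This centralizer is a direct sum of real symplectic Lie algebras and of unitary Lie algebras of possibly indefinite signature. Being nilpotent, $X$ lies in its semisimple part.

By the Jacobson--Morozov theorem, there is a homomorphism $\mathfrak{sl}_2(\R)\to\mathfrak z$ sending $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $X$; if $X=0$, take the zero homomorphism. For $\epsilon>0$ let $X_\epsilon$ be the image of $\left(\begin{smallmatrix}0&1\\-\epsilon&0\end{smallmatrix}\right)$. This matrix generates a circle in $\mathrm{SL}_2(\R)$, so $\exp X_\epsilon$ has bounded powers. It also commutes with $A_s$.

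Thus $A_s\exp X_\epsilon$ lies in a compact subgroup of $\mathrm{Sp}(V)$. It is therefore symplectically conjugate to a unitary matrix, and hence to a direct sum of rotations. It tends to $A|_V$ as $\epsilon\to0$. Finally, perturb the angles.
\end{proof}

\section{Finding a non-hyperbolic periodic point}\label{nonhyp}

\begin{lemma}\label{bounded}
For every $f\in\Ham$ there is a nonzero $v\in TM$ with $\sup_{j\in\Z}|Df^jv|<\infty$.
\end{lemma}

\begin{proof}
A diffeomorphism with no such vector is called quasi-Anosov. By a theorem of Ma\~n\'e \cite{Ma}, it satisfies Axiom A: its nonwandering set is hyperbolic, and periodic points are dense in that set. Since $f$ preserves volume, its nonwandering set is $M$. So if the lemma fails, $f$ is Anosov and has infinitely many periodic points.

This is excluded by a classical Lefschetz argument. Let $\hat M$ be a connected cover of degree at most two on which the unstable bundle $E^u$ is orientable. Lifting an isotopy gives a lift $\hat f$ of $f$ that is isotopic to the identity. The map $\hat f^{2k}$ preserves the orientation of $E^u$, so each of its fixed points has index $(-1)^{\dim E^u}$. Its Lefschetz number is the Euler characteristic of $\hat M$. So its number of fixed points is finite and independent of $k\ge1$, a contradiction.
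\end{proof}

\begin{lemma}\label{cayley}
Let $(V,\omega)$ be a symplectic vector space with a compatible complex structure $J$ and the associated norm. Let $\bA\in\mathrm{Sp}(V)$ with $\bA+I$ invertible. Suppose that $|\bA w-w|\le\delta|w|$ for some $w\ne0$, where $\delta\le1$. Then there is $\lambda\in[-\delta,\delta]$ such that $\bA Q_\lambda$ has eigenvalue $1$, where
\[
Q_\lambda=(I-\lambda J)^{-1}(I+\lambda J).
\]
The map $Q_\lambda$ is symplectic and $\|Q_\lambda-I\|\le2\delta$.
\end{lemma}

\begin{proof}
The operator $Y=J(\bA-I)(\bA+I)^{-1}$ is symmetric, because
\[
\omega\bigl((\bA+I)u,\;JY(\bA+I)u'\bigr)=\omega(\bA u,u')+\omega(\bA u',u).
\]
The vector $y=(\bA+I)w$ satisfies $|y|\ge(2-\delta)|w|\ge|w|$, so $|Yy|\le\delta|y|$. Hence $Y$ has a real eigenvalue $\lambda$ with $|\lambda|\le\delta$.

Write a corresponding eigenvector as $(\bA+I)u$. The equation $J(\bA-I)u=\lambda(\bA+I)u$ is equivalent to $(I+\lambda J)\bA u=(I-\lambda J)u$, that is, to $Q_\lambda\bA u=u$. So $\bA Q_\lambda$ fixes $\bA u\neq0$. Finally, $Q_\lambda$ is multiplication by the unit complex number $(1+i\lambda)/(1-i\lambda)$, which is within $2|\lambda|$ of $1$.
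\end{proof}

\begin{proposition}\label{nh}
If $\tau$ is constant on a nonempty $C^1$-open set $\mathcal U\subset\tHam$, then some element of $\mathcal U$ has a non-hyperbolic periodic point.
\end{proposition}

\begin{proof}
Suppose that all periodic points of all elements of $\mathcal U$ are hyperbolic. Fix $\phi\in\mathcal U$. Choose $\epsilon>0$ such that $\phi\eta_H\eta_F\in\mathcal U$ whenever $\|H\|_{C^2},\|F\|_{C^2}<\epsilon$. Choose $0<\delta\le1$ with $2\delta\le\delta_0$ and $2C_1\delta<\epsilon$.

\emph{Step 1: an almost invariant sequence of vectors.} Let $v\in T_xM$ be given by Lemma~\ref{bounded}. Choose $q\in(0,1)$ with $q^{-1}-1<\delta$, and put $w_j=q^{|j|}Df^jv$. This sequence is square summable, and $|Df\,w_{j-1}-w_j|\le(q^{-1}-1)|w_j|$. Hence
\begin{equation}\label{almost}
\sum_{j\in\Z}|Df\,w_{j-1}-w_j|^2<\delta^2\sum_{j\in\Z}|w_j|^2 .
\end{equation}
For a large $N$, this remains true after we set $w_j=0$ for $|j|>N$. The truncated inequality involves only finitely many iterates. So it also holds for the truncated sequence built in the same way from any pair $(f',v')$ with $f'$ sufficiently $C^1$-close to $f$ and $v'\in TM$ sufficiently close to $v$.

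\emph{Step 2: closing.} Let $H\ge0$ be nonzero, supported in a small neighbourhood of $x$, and $C^2$-small; in particular $\|H\|_{C^2}<\epsilon$. We claim that for some $s\in[0,1]$ the map $f'=fh_{sH}$ has a periodic point $x'\in\supp H$.

Otherwise Lemma~\ref{miss} applies for every $k$, since hyperbolic periodic points are nondegenerate. It gives $\sigma_e(\phi\eta_H)=\sigma_e(\phi)-\av H$ for every $e$. Then $\tau(\phi\eta_H)=\tau(\phi)-\av H$, contrary to the constancy of $\tau$.

If $H$ and its support are small enough, Step 1 now gives vectors $w_j\in T_{x_j}M$, where $x_j=(f')^j(x')$, that vanish for $|j|>N$ and satisfy \eqref{almost} for $f'$.

\emph{Step 3: destroying hyperbolicity.} Let $k>2N+2$ be a multiple of the period of $x'$. On $V=\bigoplus_{j\in\Z/k}T_{x_j}M$ define the symplectic map
\[
(\bA u)_j=Df'(x_{j-1})\,u_{j-1}.
\]
Its $k$th power is block diagonal with hyperbolic blocks, so $\bA+I$ is invertible. The sequence $(w_j)$ defines a nonzero $w\in V$ with $|\bA w-w|\le\delta|w|$. Let $\lambda$ be given by Lemma~\ref{cayley}.

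The map $Q_\lambda$ acts on each summand $T_{x_j}M$ by the same formula $(I-\lambda J)^{-1}(I+\lambda J)$. Apply Lemma~\ref{franks} to the distinct points of the orbit. We get $F$ with $\|F\|_{C^2}<\epsilon$ such that $h_F$ fixes each $x_j$ and has this derivative there.

Now $(\bA Q_\lambda)^k$ has eigenvalue $1$, and it is block diagonal with blocks $D(f'h_F)^k(x_j)$. So $\phi\eta_{sH}\eta_F\in\mathcal U$ has a non-hyperbolic periodic point, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{D}, \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $\tau$ is constant on a nonempty $C^1$-open set $\mathcal U$. By Proposition~\ref{nh} and Lemma~\ref{rot}, some $\phi\in\mathcal U$ satisfies the hypothesis of Proposition~\ref{small}. That proposition gives $\phi\eta_F\in\mathcal U$ with $\tau(\phi\eta_F)\ne\tau(\phi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
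By Theorem~\ref{D} with $\tau=\sigma$, the set $\{\sigma\ne0\}$ is $C^1$-dense. Its elements are undistorted because $|\sigma|\le\mu$. Openness was shown in Section~\ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We construct a function $\tau$ of the form \eqref{tau} that descends to $\Ham$. Write $1=e_1+\dots+e_m$, where the $e_i$ are orthogonal idempotents and each algebra $e_i\mathcal A$ is local.

Let $\ell\in\pi_1(\Ham)$. By (S5), $\sigma_e(\ell)=\lim_k\nu(e\mathcal S(\ell)^k)/k$. All norms on a finite-dimensional $\Lambda$-vector space are equivalent. So the Jordan normal form shows that $\exp\sigma_e(\ell)$ is the largest absolute value of an eigenvalue of multiplication by $\mathcal S(\ell)$ on $e\mathcal A$. Here we use the unique extension of the absolute value of the complete field $\Lambda$ to its algebraic closure.

Since $e_i\mathcal A$ is local, the minimal polynomial of $e_i\mathcal S(\ell)$ in it is a power of an irreducible polynomial. Its roots are conjugate, so they have the same absolute value. It follows that
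\[
\sigma_{e_i}(\ell^{-1})=-\sigma_{e_i}(\ell),\qquad
\sigma(\ell)=\max_i\sigma_{e_i}(\ell).
\]
Loops are central in $\tHam$, so (S2) gives $\sigma_{e_i}(\phi\ell)\le\sigma_{e_i}(\phi)+\sigma_{e_i}(\ell)$. Applying this also to the pair $\phi\ell$, $\ell^{-1}$, we obtain
\begin{equation}\label{add}
\sigma_{e_i}(\phi\ell)=\sigma_{e_i}(\phi)+\sigma_{e_i}(\ell).
\end{equation}

In particular, the vectors $(\sigma_{e_i}(\ell))_i$ form a subgroup $\Gamma\subset\R^m$. Condition \eqref{star} says that
\[
|\max_iy_i|\le C\,(\max_iy_i-\min_iy_i)\qquad\text{for all }y\in\Gamma .
\]
By positive homogeneity this holds on the rational span of $\Gamma$, and by continuity on its real span. So $(1,\dots,1)$ is not in the real span. Hence there is $(a_i)\in\R^m$ orthogonal to $\Gamma$ with $\sum a_i=1$.

By \eqref{add}, $\tau=\sum a_i\sigma_{e_i}$ descends to $\Ham$. Taking the infimum over all lifts of $f^k$ gives
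\[
k|\tau(f)|=|\tau(f^k)|\le\Bigl(\sum_i|a_i|\Bigr)\,d(\id,f^k).
\]
So $f$ is undistorted in $\Ham$ whenever $\tau(f)\ne0$. By Theorem~\ref{D}, such $f$ are $C^1$-dense.
\end{proof}

\section{Proof of Theorem \ref{C}}

\emph{Part (a).} We show that no function $\tau$ of the form \eqref{tau} is constant on a $C^\infty$-neighbourhood of $\phi$. Taking $\tau=\sigma$ then proves the statement in $\tHam$. Under \eqref{star}, taking the function constructed in the proof of Theorem~\ref{B} proves it in $\Ham$.

Let $p$ be the periodic point, let $l$ be its minimal period, and put $g=f^l$. By Lemma~\ref{rot}, we may assume that $Dg(p)$ is a direct sum of rotations by angles $2\pi\alpha_i$, with $1,\alpha_1,\dots,\alpha_n$ rationally independent. Fix $s\ge1$. It suffices to find arbitrarily $C^s$-small functions $H$ with $\tau(\phi\eta_H)\ne\tau(\phi)$.

Put $b=s+1$. We use the Birkhoff normal form \cite[Appendix 7]{Ar}. For any prescribed finite order, it gives a Darboux chart centred at $p$ in which $g$ agrees to that order with a map that rotates each coordinate plane, by angles depending on the radii. So we can choose the chart such that
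\[
|g(y)|^2=|y|^2+O(|y|^{b+4n+4}).
\]
Let $\kappa\ge0$ be a nonzero smooth function supported in $(0,1)$, and put $H(y)=r^b\kappa(|y|^2/r^2)$. As $r\to0$,
\[
\|H\|_{C^s}=O(r),\qquad
\av H=c_0r^{b+2n},\qquad
\delta:=\max|H\circ g-H|=O(r^{2b+4n+2}),
\]
where $c_0>0$ is a constant.

Put $\bar H=\sum_{j=0}^{l-1}H\circ f^j$. For small $r$ the summands have disjoint supports, so $(\phi\eta_H)^l=\phi^l\eta_{\bar H}$. Hence, for $k\ge1$,
\[
(\phi\eta_H)^{kl}=\phi^{kl}\gamma,\qquad
\gamma=\eta_{\bar H\circ g^{k-1}}\cdots\eta_{\bar H\circ g}\,\eta_{\bar H}.
\]
The function $\bar H\circ g^i-\bar H$ has mean zero and is bounded in absolute value by $il\delta$. Therefore $d(\gamma,\eta_{k\bar H})\le k^2l\delta$.

Fix $\theta\in\tHam$ that displaces a neighbourhood of the finite orbit of $p$, and put $C_2=c(\theta)+c(\theta^{-1})$. For small $r$, Lemma~\ref{disp}(a) gives
\[
c(\gamma)\le C_2-kl\av H+k^2l\delta .
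\]
By \eqref{mono}, \eqref{key} and homogeneity, for every $e$,
\[
0\le\Delta_e(H)\le\frac{C_2}{kl}+k\delta .
\]
Take $k=\lceil r^{-(b+2n+1)}\rceil$. Then $\Delta_e(H)=O(r^{b+2n+1})$. By \eqref{diff},
\[
\tau(\phi\eta_H)-\tau(\phi)=-c_0r^{b+2n}+O(r^{b+2n+1}),
\]
which is nonzero for small $r$.

\medskip
\emph{Part (b).} As in Section~\ref{open}, an element $C^1$-close to the identity corresponds to an exact form $dS$. After a $C^\infty$-small perturbation, $S$ has a nondegenerate maximum at some point $p$. This point is fixed by $f$.

Put $A=Df(p)$, and let $Z$ be the Hessian of $S$ at $p$, viewed as a negative definite symmetric operator. The fibres of the Weinstein neighbourhood are tangent to the antidiagonal, so
\[
Av-v=\pm\tfrac12JZ(Av+v)\qquad\text{for all }v\in T_pM,
\]
with a sign depending only on conventions. Taking the scalar product with $Z(Av+v)$ gives $(ZAv,Av)=(Zv,v)$. So $A$ preserves a definite quadratic form, and all its eigenvalues have modulus one. Part (a) now gives density, and openness was shown in Section~\ref{open}.\qed

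\end{document}
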